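\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\bar\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Absolute continuity of reduced limits]{A necessary and sufficient condition for the absolute continuity of reduced limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
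\maketitle

\section{\bf Introduction}

Let $\Om\subset\R^N$, $N\ge2$, be a bounded $C^2$ domain and put $\rho(x)=\dist(x,\bd)$. We study the behaviour, under weak convergence of the data, of the problem
\begin{equation}\label{bvp}
\begin{aligned}
-\Delta u+g\circ u&=\mu &&\text{in }\Om,\\
u&=\nu &&\text{on }\bd,
\end{aligned}
\end{equation}
where $g\circ u(x)=g(x,u(x))$. The absorption term always belongs to the class $\mathcal G_0$: the function $g(x,\cdot)$ is continuous, odd and nondecreasing, and $g(\cdot,t)\in L^1(\Om,\rho)$ for each $t$. The data are a bounded measure $\nu$ on $\bd$ and a Radon measure $\mu$ in $\Om$ with $\int\rho\,d|\mu|<\infty$.

It is convenient to combine the data into one measure. Let $\omega$ solve $-\Delta\omega=1$ in $\Om$, $\omega=0$ on $\bd$. The quotient $\omega/\rho$ extends to a positive continuous function on $\cOm$. We identify $(\mu,\nu)$ with
$$m=\omega\mu+|\partial_{\mathbf n}\omega|\,\nu\in\M(\cOm).$$
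Here $\M(\cOm)$ is the space of bounded Borel measures on $\cOm$, with total variation norm $\|\cdot\|$; weak convergence is taken relative to $C(\cOm)$. Denote by $\K[m]$ the solution of \eqref{bvp} for $g=0$, and by $\G$ the Green operator of $\Om$. A weak solution of \eqref{bvp} is a function $u\in L^1(\Om)$ such that $g\circ u\in L^1(\Om,\rho)$ and
$$u+\G[g\circ u]=\K[m].$$

\begin{definition}
A measure $m\in\M(\cOm)$ is good if \eqref{bvp} has a weak solution. A measure $\sigma\ge0$ is admissible if
$$\E(\sigma):=\int_\Om\omega\,g\circ\K[\sigma]\,dx<\infty.$$
\end{definition}

Consider nonnegative good measures $m_n$, with solutions $u_n$, such that
\begin{equation}\label{seq}
m_n\wk m\ \text{ in }\M(\cOm),\qquad u_n\to u\ \text{ in }L^1(\Om).
\end{equation}
Then $u$ solves \eqref{bvp} for some datum $m^*$ with $0\le m^*\le m$, called the \emph{reduced limit} of $\{m_n\}$. This notion is due to Marcus and Ponce \cite{MP} in the interior, and to Bhakta and Marcus \cite{BM} up to the boundary. In the notation of \cite{BM}, $m$ and $m^*$ are $\tau+\nu$ and $\rho\mu^*+\nu^*$, multiplied by $\omega/\rho$.

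The reduced limit may vanish when $m$ does not. By \cite[Theorem 1.3]{BM} on $\bd$ and \cite[Theorem 8.1]{MP} in $\Om$, the measures $m$ and $m^*$ are mutually absolutely continuous provided that
\begin{equation}\label{bounded}
\sup_n\E(m_n)<\infty
\end{equation}
and
\begin{equation}\label{growth}
\lim_{a,t\to\infty}\frac{g(x,at)}{a\,g(x,t)}=\infty\quad\text{uniformly in }x\in\Om.
\end{equation}
A version for other second order operators appears in \cite{GC}. For sequences obtained by mollifying a fixed measure, see \cite{BMP,K2}.

We show that, when $g$ is independent of $x$, condition \eqref{growth} can be dropped altogether and \eqref{bounded} can be replaced by a condition that is necessary as well as sufficient. More generally, we allow
\begin{equation}\label{H}
C^{-1}\rho(x)^\beta g_0(t)\le g(x,t)\le C\rho(x)^\beta g_0(t)\qquad\forall x\in\Om,\ t\ge0,
\end{equation}
where $\beta>-2$ and $g_0$ is \emph{any} continuous nondecreasing function with $g_0(0)=0$. No convexity, $\Delta_2$ or growth condition is imposed. The criterion involves only the linear problem.

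\begin{definition}
Let $\A$ be the set of all weak limits of sequences $\{\sigma_k\}$ such that, along some subsequence $\{n_k\}$,
$$0\le\sigma_k\le m_{n_k},\qquad\sup_k\E(\sigma_k)<\infty.$$
The admissible limit $m^\flat$ of $\{m_n\}$ is the least upper bound of $\A$ in $\M(\cOm)$.
\end{definition}

Clearly $0\le m^\flat\le m$, and \eqref{bounded} implies $m^\flat=m$. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{seq} and \eqref{H}. Then
$$m^*\le m^\flat\qquad\text{and}\qquad m^\flat\ll m^*.$$
Consequently $m$ and $m^*$ are mutually absolutely continuous if and only if $m\ll m^\flat$. In particular, \eqref{bounded} alone is sufficient.

If, in addition,
\begin{equation}\label{rapid}
\lim_{t\to\infty}g_0(at)/g_0(t)=\infty\qquad\forall a>1,
\end{equation}
then $m^*=m^\flat$.
\end{theorem}

Thus the null sets of $m^*$ are always determined by linear potentials, and for $g_0(t)=e^t-1$ so is $m^*$ itself. We can also decide when no mass is lost.

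\begin{theorem}\label{stable}
Assume \eqref{seq} and \eqref{H}. Then $m^*=m$ if and only if, for every $\delta>0$, there are measures $0\le\sigma_n\le m_n$ such that $\limsup\|m_n-\sigma_n\|\le\delta$ and $\{\rho\,g\circ\K[\sigma_n]\}$ is equi-integrable in $\Om$.
\end{theorem}

\begin{corollary}\label{good}
Assume \eqref{H}. A measure $m\ge0$ is good if and only if it is the limit of an increasing sequence of admissible measures.
\end{corollary}

For powers this corollary is classical \cite{BP,MV}. Extensions by means of capacities, under structural conditions on $g$, are given in \cite{M,AM}. Descriptions of good measures in which the auxiliary measures may change sign are given in \cite{BMP,K1}. For $e^t-1$, V\'eron \cite[Theorem 4.5]{V} obtained interior approximants that are admissible up to constant factors. He asked whether this holds on the boundary, and whether for singular measures the factors can be removed \cite[Section 3.2, Questions 1 and 2]{V}. Corollary \ref{good} answers both questions affirmatively for nonnegative measures.

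For an arbitrary dependence on $x$, both $m^\flat\ll m^*$ and $m^*\ll m^\flat$ can fail (Section \ref{s:x}). The first relation survives under a condition that is weaker than \eqref{growth} and holds whenever $g(x,\cdot)$ is convex on $[0,\infty)$.

\begin{theorem}\label{xdep}
Assume \eqref{seq}. Suppose that there are $C>0$ and a nonnegative $h\in L^1(\Om,\rho)$ such that
\begin{equation}\label{L}
g(x,\alpha t)\le C\alpha\,g(x,t)+h(x)\qquad\forall x\in\Om,\ t\ge0,\ \alpha\in[0,1].
\end{equation}
Then $m^\flat\ll m^*$.
\end{theorem}

The inequality $m^*\le m^\flat$ rests on the following result of linear potential theory, which takes the place of the usual capacity and truncation arguments.

\begin{theorem}\label{select}
Let $b>-1$, $dW=\rho^b\,dx$ and $0<\delta<1$. There is a constant $C=C(\Om,b,\delta)$ such that, for every signed $m\in\M(\cOm)$, one can find a measure $0\le\sigma\le m^+$ satisfying
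$$\|\sigma\|\ge m(\cOm)-\delta\|m^+\|$$
and
$$W\{\K[\sigma]>t\}\le C\,W\{\K[m]>t\}\qquad\forall t>0.$$
\end{theorem}

\section{\bf Definitions and auxiliary results}

The letters $c,C$ denote positive constants depending only on $\Om$ and on the parameters fixed in the statement at hand. Let $G$ and $P$ be the Green and Poisson kernels. Then $\K[m]=\int K(\cdot,y)\,dm(y)$, where
$$K(x,y)=\frac{G(x,y)}{\omega(y)}\quad(y\in\Om),\qquad K(x,y)=\frac{P(x,y)}{|\partial_{\mathbf n}\omega(y)|}\quad(y\in\bd).$$
If $m_n\wk m$ then $\K[m_n]\to\K[m]$ in $L^1(\Om)$. For $f\in L^\infty(\Om)$ we have $\G[f]\in W^{2,q}(\Om)$ for all $q<\infty$. Hence $\omega\in C^{1,1/2}(\cOm)$, and $f\mapsto\G[f]/\omega$ is a compact map of $L^\infty(\Om)$ into $C(\cOm)$. By Fubini's theorem,
\begin{equation}\label{dual}
\int_\Om f\,\K[m]\,dx=\int_{\cOm}\frac{\G[f]}{\omega}\,dm;\qquad\text{in particular }\int_\Om\K[m]\,dx=m(\cOm).
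\end{equation}

Given $0\le V\in L^\infty(\Om)$, let $\zeta_V$ solve $-\Delta\zeta+V\zeta=1$ in $\Om$, $\zeta=0$ on $\bd$. Put $z_V=\zeta_V/\omega\in C(\cOm)$. Then $0\le z_V\le1$, $-\Delta\zeta_V\le1$, and by \eqref{dual}
\begin{equation}\label{test}
\int_{\cOm}z_V\,dm=\int_\Om(1-V\zeta_V)\,\K[m]\,dx.
\end{equation}

The next facts are standard; see \cite[Chapter 2]{MV}.

\begin{proposition}\label{classical}
{\rm(i)} If $m\ge0$ is good, its solution $u$ is unique, $0\le u\le\K[m]$, and
\begin{equation}\label{mass}
\|m\|=\int_\Om u\,dx+\int_\Om\omega\,g\circ u\,dx.
\end{equation}
Every measure $0\le\sigma\le m$ is good, and its solution does not exceed $u$.

{\rm(ii)} Admissible measures are good. So is the limit of a bounded increasing sequence of nonnegative good measures.

{\rm(iii)} A bounded sequence of nonnegative good measures has a subsequence satisfying \eqref{seq}.
\end{proposition}

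We also use \cite[Theorem 4.1 and Lemma 4.4]{BM}, whose interior part is \cite[Theorem 7.1]{MP}, in the following form.

\begin{proposition}\label{compare}
Let $0\le\sigma_n\le m_n$ be good measures with weak limits $\sigma,m$ and reduced limits $\sigma^*,m^*$. Then
$$0\le\sigma^*\le\sigma,\qquad0\le m^*-\sigma^*\le m-\sigma.$$
\end{proposition}

For $f\ge0$ and $T>0$ put $I_T(f)=\int_{\{f>T\}}\omega\,g\circ f\,dx$.

\begin{lemma}\label{defect}
Under \eqref{seq}, for every $T>0$,
$$\|m-m^*\|=\lim_{n\to\infty}\int_\Om\omega\,(g\circ u_n-g\circ u)\,dx\le\liminf_{n\to\infty}I_T(u_n).$$
\end{lemma}

\begin{proof}
The equality follows from \eqref{mass}, applied to $m_n$ and to $m^*$. For the inequality, note that $\int\omega\,g\circ u_n\le\int\omega\,g\circ\min(u_n,T)+I_T(u_n)$. By dominated convergence the first term on the right tends to $\int\omega\,g\circ\min(u,T)\le\int\omega\,g\circ u$.
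\end{proof}

The Green function satisfies the two-sided estimate \cite{Z,CZ}
\begin{equation}\label{green}
G(x,y)\asymp|x-y|^{2-N}\,\Gamma\Big(\frac{\rho(x)\rho(y)}{|x-y|^2}\Big),
\end{equation}
where $\Gamma(t)=\min(t,1)$ if $N\ge3$ and $\Gamma(t)=\log(1+t)$ if $N=2$.

\begin{lemma}\label{kernel}
If $x,x'\in\Om$ and $|x-x'|\le r\le\Lambda\rho(x')$, then
$$K(x,y)\le C(\Om,\Lambda)\Big(1+\frac r{|x-y|}\Big)^{N-1}K(x',y)\qquad\forall y\in\cOm.$$
\end{lemma}

\begin{proof}
By continuity we may take $y\in\Om$. The function $\Gamma$ is nondecreasing, $\Gamma(kt)\le k\Gamma(t)$ for $k\ge1$, and $\Gamma(t+t^2)\le2\Gamma(t)$. Put $a=|x-y|$.

If $a\ge r$, then $|x'-y|\le2a$ and $\rho(x)\le(1+\Lambda)\rho(x')$, so \eqref{green} gives $G(x,y)\le CG(x',y)$. If $a<r$, we use $\rho(x)\le\rho(y)+a$ to obtain
$$G(x,y)\le Ca^{2-N}\Gamma(\rho(y)/a)\le Cra^{1-N}\Gamma(\rho(y)/r).$$
On the other hand $|x'-y|\le2r$, so $G(x',y)\ge cr^{2-N}\Gamma(\rho(y)/r)$.
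\end{proof}

Similarly, \eqref{green} gives $K(x,y)\le C|x-y|^{1-N}$ and $K(x,y)\le C\rho(x)|x-y|^{-N}$.

Fix $b>-1$ and regard $dW=\rho^b\,dx$ as a measure on $\R^N$ carried by $\Om$. Then
\begin{equation}\label{doubling}
W(B(x,r))\asymp r^N(r+\rho(x))^b\qquad\forall x\in\Om,\ 0<r\le2\diam\Om.
\end{equation}
In particular $W$ is doubling on balls centred in $\Om$.

When \eqref{H} holds we take $b=1+\beta$. Then $I_T(f)$ is comparable to
$$g_0(T)\,W\{f>T\}+\int_T^\infty W\{f>t\}\,dg_0(t).$$
Therefore, with $C$ depending only on $\Om$ and $g$,
\begin{equation}\label{layer}
W\{f_1>t\}\le\lambda\,W\{f_2>t\}\ \ \forall t\ge T\quad\Longrightarrow\quad I_T(f_1)\le C\lambda\,I_T(f_2).
\end{equation}

\section{\bf Nonnegative minorants of a signed measure}

In this section we prove Theorem \ref{select}. We first construct $\sigma$ so that $\K[\sigma]\le\K[m]$ on a fixed proportion of every ball that nearly touches $\supp\sigma$. We then show that each value of $\K[\sigma]$ is almost attained throughout a nearby ball of this kind.

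\begin{definition}
Let $F\subset\cOm$ and $s>0$. A ball $B=B(x_0,R)$ is $s$-adjacent to $F$ if $B\subset\Om$ and $\dist(x_0,F)<(1+s)R$.
\end{definition}

\begin{lemma}\label{barrier}
For every $\kappa\in(0,1/2)$ there exist $s\in(0,1)$ and $c>0$ such that, for every bounded $V\ge0$ and every ball $B$ that is $s$-adjacent to $\{z_V\ge\kappa\}$,
$$\int_Bz_V\,dW\ge c\,W(B).$$
\end{lemma}

\begin{proof}
Write $\zeta=\zeta_V$ and $z=z_V$. We claim that there is $r_1=r_1(\Om)>0$ such that, if $B=B(x_0,R)\subset\Om$ and $R\le r_1$, then
\begin{equation}\label{rim}
z(y)\le\max_{\partial B}z+2N\Big(\frac{|y-x_0|}R-1\Big)\qquad\forall y\in\cOm\setminus B.
\end{equation}
Put $r=|y-x_0|$ and $\phi=\max_{\partial B}z+2(1-(R/r)^N)$. Then $\Delta\phi=-2\phi'(r)/r$, so that
$$-\Delta(\omega\phi)=\phi+\frac{2\phi'(r)}r\big(\omega(y)+\nabla\omega(y)\cdot(x_0-y)\big).$$
In $D=\Om\cap\{R<r<2R\}$ we have $\phi'/r\ge cR^{-2}$. Since $\omega$ extends to a function in $C^{1,1/2}(\R^N)$, the expression in parentheses is at least
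$$\omega(x_0)-CR^{3/2}\ge cR-CR^{3/2}.$$
Hence $-\Delta(\omega\phi)\ge c/R\ge1$ in $D$ if $r_1$ is small. Moreover $\zeta\le\omega\phi$ on $\partial D$, because $\phi\ge1$ for $r=2R$. The maximum principle gives $z\le\phi$ in $D$. As $1-(R/r)^N\le N(r/R-1)$, $z\le1$ and $z\in C(\cOm)$, \eqref{rim} follows.

It suffices to prove the lemma for balls of radius at most $r_1$. Indeed, let $\epsilon=\min(1,r_1/\diam\Om)$. An $\epsilon s$-adjacent ball of radius $R$ contains an $s$-adjacent ball of radius $\epsilon R\le r_1$, and the two have comparable $W$-measure.

Take $s=\kappa/(12N)$ and let $B=B(x_0,R)$, $R\le r_1$, be $s$-adjacent to $\{z\ge\kappa\}$. By \eqref{rim}, applied to $B(x_0,(1-s)R)$, there is a point $\xi$ with $|\xi-x_0|\le(1-s)R$ and $z(\xi)\ge\kappa/2$. Note that $\rho(\xi)\ge sR$. Let $B'=B(\xi,\theta sR)$ with $\theta\le1/2$. Since $-\Delta\zeta\le1$,
$$\frac1{|B'|}\int_{B'}\zeta\,dx\ge\zeta(\xi)-(\theta sR)^2\ge\frac\kappa2\omega(\xi)-\theta^2r_1\rho(\xi)\ge\frac\kappa4\omega(\xi),$$
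provided $\theta=\theta(\Om,\kappa)$ is small. In $B'$ both $\omega$ and $\rho$ are comparable to $\rho(\xi)$. Thus $\int_{B'}z\,dW\ge cW(B')\ge cW(B)$.
\end{proof}

\begin{lemma}\label{fixed}
Let $\kappa,s,c$ be as in Lemma \ref{barrier} and let $m\in\M(\cOm)$. There is a measure $0\le\sigma\le m^+$ such that $\|\sigma\|\ge m(\cOm)-2\kappa\|m^+\|$ and
\begin{equation}\label{fraction}
W\big(B\cap\{\K[\sigma]\le\K[m]\}\big)\ge c\,W(B)
\end{equation}
for every ball $B$ that is $s$-adjacent to $\supp\sigma$.
\end{lemma}

\begin{proof}
Put $w=\K[m]$. Choose a continuous function $\chi:[0,1]\to[0,1]$ equal to $0$ on $[0,\kappa]$ and to $1$ on $[2\kappa,1]$. For $j\in\mathbb N$ consider the map
$$z\ \longmapsto\ \sigma=\chi(z)m^+\ \longmapsto\ V=j\min\{(\K[\sigma]-w)^+,1\}\ \longmapsto\ z_V$$
of the convex set $\{z\in C(\cOm):0\le z\le1\}$ into itself. Its range is relatively compact, because $|1-V\zeta_V|\le1+j\max\omega$. It is also continuous. Indeed, uniform convergence of $z$ implies $L^1$ convergence of $V$, and every limit point of the corresponding functions $\zeta_V$ is the unique solution of the limiting linear problem. By Schauder's theorem the map has a fixed point $z_j$. Denote the associated objects by $\sigma_j$, $V_j$, $\zeta_j$, and put
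$$v_j=\K[\sigma_j],\qquad\psi_j=\min\{(v_j-w)^+,1\}.$$

Apply \eqref{test} to the measure $m-\sigma_j$. This gives
$$m(\cOm)-\|\sigma_j\|+\int_\Om V_j\zeta_j(v_j-w)\,dx=\int_{\cOm}z_j\,d(m-\sigma_j).$$
The right side is at most $\int z_j(1-\chi(z_j))\,dm^+\le2\kappa\|m^+\|$. Since $V_j(v_j-w)\ge j\psi_j^2$, we conclude that
\begin{equation}\label{two}
\|\sigma_j\|\ge m(\cOm)-2\kappa\|m^+\|,\qquad\int_\Om\psi_j^2\,\omega z_j\,dx\le\frac{3\|m\|}j.
\end{equation}

Pass to a subsequence such that $\sigma_j\wk\sigma$ and $z_j\to z_\infty$ weakly$^*$ in $L^\infty(\Om)$. Then $0\le\sigma\le m^+$, and $\sigma$ has the required mass. Furthermore $v_j\to v:=\K[\sigma]$ in $L^1(\Om)$, so $\psi_j^2\to\min\{(v-w)^+,1\}^2$ in $L^1(\Om)$. By \eqref{two}, $z_\infty=0$ a.e.\ in $\{v>w\}$.

Let $B=B(x_0,R)$ be $s$-adjacent to $\supp\sigma$. The open ball $B(x_0,(1+s)R)$ has positive $\sigma$-measure, hence positive $\sigma_j$-measure for large $j$. As $\sigma_j$ is carried by $\{z_j\ge\kappa\}$, Lemma \ref{barrier} yields $\int_Bz_j\,dW\ge cW(B)$. Letting $j\to\infty$ and using $z_\infty\le1$, we obtain
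$$W(B\cap\{v\le w\})\ge\int_Bz_\infty\,dW\ge cW(B).\qedhere$$
\end{proof}

\begin{lemma}\label{ball}
Given $s,\delta\in(0,1)$, there is $C=C(\Om,s,\delta)$ with the following property. Let $\sigma\ge0$, $\sigma\ne0$, and put $F=\supp\sigma$, $v=\K[\sigma]$. If $x\in\Om$ and $t<(1-\delta)v(x)$, then $v>t$ throughout some ball $B(x_0,R)$ that is $s$-adjacent to $F$ and satisfies $|x-x_0|\le CR$.
\end{lemma}

\begin{proof}
If $x\in F$, a small ball centred at $x$ will do, because $v$ is lower semicontinuous. Let $x\notin F$, and put $d=\dist(\cdot,F)$ and $\epsilon=s/8$. Extended by zero outside $\Om$, the function $v$ is continuous and subharmonic in $\R^N\setminus F$. It is positive and harmonic in $\Om\setminus F$.

Let $\eta>0$ and $J\in\mathbb N$ be constants to be chosen. Starting from $\xi_0=x$, we define points $\xi_i\in\Om\setminus F$ as follows. If $i<J$ and the closed ball $\bar B(\xi_i,(1-\epsilon)d(\xi_i))$ contains a point at which $v>(1+\eta)v(\xi_i)$, call such a point $\xi_{i+1}$. Otherwise stop. At each step
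$$\epsilon d(\xi_i)\le d(\xi_{i+1})\le2d(\xi_i),\qquad|\xi_{i+1}-\xi_i|\le d(\xi_i).$$
Hence the last point $\xi$ satisfies $v(\xi)\ge v(x)$ and $|x-\xi|\le C(s,J)\,r$, where $r=d(\xi)$.

\emph{Case 1: the process stops before step $J$.} The function $\psi=(1+\eta)v(\xi)-v$ is nonnegative and superharmonic in $D=B(\xi,(1-\epsilon)r)$. We have $\psi(\xi)=\eta v(\xi)$, while $\psi\ge v(\xi)$ in $D\setminus\Om$. The mean value inequality gives $|D\setminus\Om|\le\eta|D|$.

If $\rho(\xi)<(1-2\epsilon)r$, then $D$ contains a ball of radius $\epsilon r$ centred on $\bd$, and so $|D\setminus\Om|\ge c\epsilon^N|D|$. We exclude this by taking $\eta<c\epsilon^N$. Thus $\psi$ is harmonic in $B(\xi,(1-2\epsilon)r)\subset\Om$. By Harnack's inequality,
$$\psi\le C(s)\,\eta\,v(\xi)\quad\text{in }B:=B(\xi,(1-3\epsilon)r).$$
Fix $\eta$ so small that also $C(s)\eta\le\delta$. Then $v\ge(1-\delta)v(\xi)>t$ in $B$. The ball $B$ is $s$-adjacent to $F$ because $(1+s)(1-3\epsilon)>1$.

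\emph{Case 2: $\xi=\xi_J$.} Now $v(\xi)\ge(1+\eta)^Jv(x)$. Choose $y\in F$ with $|y-\xi|=r$. By the interior ball condition there is a ball $B(x_0,c_0r)\subset\Om$, with $c_0=c_0(\Om)\le1$, whose closure contains $y$. The ball $B:=B(x_0,(1-\epsilon)c_0r)$ is $s$-adjacent to $F$.

For $x'\in B$ we have $|x'-\xi|\le3r$ and $\rho(x')\ge\epsilon c_0r$. All points of $F$ are at distance at least $r$ from $\xi$. Therefore Lemma \ref{kernel} gives $v(\xi)\le C_0v(x')$, with $C_0=C_0(\Om,s)$. Fix $J$ such that $(1+\eta)^J\ge C_0$. Then $v\ge v(x)>t$ in $B$.

In both cases the radius of $B$ is comparable to $r$, and its centre is within distance $Cr$ of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{select}]
Let $\sigma_0$ be given by Lemma \ref{fixed} with $\kappa=\delta/4$, and put $\sigma=(1-\delta/2)\sigma_0$. Then $\|\sigma\|\ge m(\cOm)-\delta\|m^+\|$. We may assume $\sigma\ne0$.

Fix $t>0$ and put $E=\{\K[m]>t\}$. Suppose that $\K[\sigma](x)>t$. By Lemma \ref{ball}, applied to $\sigma_0$ and $\delta/2$, there is a ball $B=B(x_0,R)$, $s$-adjacent to $\supp\sigma_0$, such that $|x-x_0|\le CR$ and $\K[\sigma_0]>t$ in $B$. By \eqref{fraction}, $W(B\cap E)\ge cW(B)$. Since $W$ is doubling, the ball $Q_x=B(x,(C+1)R)$ satisfies $W(Q_x\cap E)\ge cW(Q_x)$.

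By Vitali's covering lemma there are disjoint balls $Q_i$ in this family such that the balls $5Q_i$ cover $\{\K[\sigma]>t\}$. Hence
$$W\{\K[\sigma]>t\}\le C\sum_iW(Q_i)\le C\sum_iW(Q_i\cap E)\le CW(E).\qedhere$$
\end{proof}

\section{\bf Level sets of a potential}

The next estimate explains why \eqref{growth} is not needed: the superlinearity is supplied by the potentials themselves. Its proof is a covering argument of Calder\'on--Zygmund type.

\begin{proposition}\label{reverse}
There exist $p>1$ and $C>0$, depending only on $\Om$ and $b$, such that for every $\sigma\ge0$ the function $v=\K[\sigma]$ satisfies
$$W\{\alpha v>t\}\le C\alpha^p\,W\{v>t\}\qquad\forall\alpha\in(0,1),\ t>C\|\sigma\|.$$
\end{proposition}

\begin{proof}
Put $\ell=\diam\Om$ and $\gamma=N+\min(b,0)$. Since $\gamma>N-1$, we can fix $p$ with $1<p<\gamma/(N-1)$.

Let $B$ be a ball of radius $r\le\ell$ centred in $\Om$. It contains a ball $B^+\subset\Om$ of radius $cr$ in which $\rho\ge cr$, and $W(B^+)\ge cW(B)$. By \eqref{doubling},
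$$W(B\cap B(y,a))\le C(a/r)^\gamma\,W(B)\qquad\forall y\in\cOm,\ 0<a\le r.$$
Summing over dyadic annuli we get
$$\int_B\Big(1+\frac r{|x-y|}\Big)^{(N-1)p}dW(x)\le CW(B).$$
Lemma \ref{kernel} and Minkowski's inequality now give $\int_Bv^p\,dW\le CW(B)\,v(x')^p$ for every $x'\in B^+$. Put $E=\{\alpha v>t\}$. By Chebyshev's inequality,
\begin{equation}\label{cheb}
\inf_{B^+}v\le t\quad\Longrightarrow\quad W(B\cap E)\le C_1\alpha^p\,W(B).
\end{equation}

Let $\theta=2C_1\alpha^p$. We may assume $\theta<1$, since $E\subset\{v>t\}$. For $x$ in the open set $E$ consider the ratio
$$W(E\cap B(x,r))/W(B(x,r)).$$
It is continuous in $r$ and equals $1$ for small $r$. For $r=\ell$ we have $\inf_{B^+}v\le\|\sigma\|/|B^+|\le C\|\sigma\|<t$, so by \eqref{cheb} the ratio is at most $\theta/2$ for all $r\ge\ell$.

Let $B_x$ be the largest ball centred at $x$ for which the ratio equals $\theta$. Then $W(E\cap5B_x)\le\theta W(5B_x)$. Moreover $v>t$ in $B_x^+$, by \eqref{cheb}. Choosing disjoint balls $B_i$ in this family such that the balls $5B_i$ cover $E$, we obtain
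$$W(E)\le\theta\sum_iW(5B_i)\le C\theta\sum_iW(B_i^+)\le C\theta\,W\{v>t\}.\qedhere$$
\end{proof}

\section{\bf Reduced limit and admissible limit}

In this section and the next we assume \eqref{H} and take $b=1+\beta$.

\begin{lemma}\label{minorant}
Assume \eqref{seq} and let $\delta>0$. There exist measures $0\le\sigma_n\le m_n$ and constants $C,T$, independent of $n$, such that
$$\liminf_{n\to\infty}\|\sigma_n\|\ge\|m^*\|-\delta,\qquad I_t(\K[\sigma_n])\le C\,I_t(u_n)\quad\forall t\ge T.$$
In particular $\sup_n\E(\sigma_n)<\infty$.
\end{lemma}

\begin{proof}
Let $\epsilon\in(0,1)$ and $L>0$. Put $f_n=\min(g\circ u_n,L)$ and
$$m_n'=m_n-\omega\,(g\circ u_n-f_n)\,dx.$$
Then $(m_n')^+\le m_n$ and $\K[m_n']=u_n+\G[f_n]$. By \eqref{dual},
$$m_n'(\cOm)=\int_\Om(u_n+\omega f_n)\,dx\to\int_\Om\big(u+\omega\min(g\circ u,L)\big)\,dx.$$
In view of \eqref{mass}, we can fix $L$ so that this limit is at least $\|m^*\|-\epsilon$.

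Let $\sigma_n'$ be given by Theorem \ref{select} for the measure $m_n'$ and the parameter $\epsilon$. Put $\sigma_n=(1-\epsilon)\sigma_n'$. Then
$$\liminf\|\sigma_n\|\ge\|m^*\|-\epsilon(1+2\|m\|),$$
which is at least $\|m^*\|-\delta$ if $\epsilon$ is small. With $T=\epsilon^{-1}L\max\omega$ we have $\G[f_n]\le\epsilon T$, and therefore
$$(1-\epsilon)\K[m_n']\le(1-\epsilon)u_n+\epsilon T\le\max(u_n,T).$$
Consequently, for $t\ge T$,
$$W\{\K[\sigma_n]>t\}\le CW\{(1-\epsilon)\K[m_n']>t\}\le CW\{u_n>t\}.$$
The second assertion now follows from \eqref{layer}. Finally, by \eqref{mass},
$$\E(\sigma_n)\le\int_\Om\omega\,g(\cdot,T)\,dx+C\|m_n\|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First we show that $m^*\le m^\flat$. Let $A\subset\cOm$ be compact and let $\varphi\in C(\cOm)$, with $0\le\varphi\le1$ and $\varphi=1$ on $A$. Along a subsequence, the good measures $\varphi m_n$ have a reduced limit $\tilde m^*$. By Proposition \ref{compare}, $\tilde m^*\ge m^*-(1-\varphi)m$, so that $\|\tilde m^*\|\ge m^*(A)$.

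Apply Lemma \ref{minorant} to this subsequence of $\{\varphi m_n\}$, and let $\sigma$ be a weak limit point of the resulting measures. Then $\sigma\in\A$, $\sigma$ is carried by $\supp\varphi$, and $\|\sigma\|\ge m^*(A)-\delta$. Hence
$$m^\flat(\supp\varphi)\ge m^*(A)-\delta.$$
Letting $\delta\to0$ and $\supp\varphi\downarrow A$, we get $m^\flat(A)\ge m^*(A)$. By inner regularity, $m^*\le m^\flat$.

For the converse we rescale the data, as in \cite{MP,BM}. Let $\sigma\in\A$, say $\sigma_k\wk\sigma$ with $0\le\sigma_k\le m_{n_k}$ and $\E(\sigma_k)\le M$. Put $v_k=\K[\sigma_k]$ and fix $\alpha\in(0,1)$. Along a subsequence, $\{\alpha\sigma_k\}$ has a reduced limit $\sigma_\alpha^*$. By Proposition \ref{compare}, $\sigma_\alpha^*\le m^*$. The solution with datum $\alpha\sigma_k$ does not exceed $\alpha v_k$, so Lemma \ref{defect} gives
\begin{equation}\label{scaled}
\|\alpha\sigma-\sigma_\alpha^*\|\le\liminf_{k\to\infty}I_T(\alpha v_k)\qquad\forall T>0.
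\end{equation}
For $T>C\sup_k\|\sigma_k\|$, Proposition \ref{reverse} and \eqref{layer} yield $I_T(\alpha v_k)\le C\alpha^pM$, with $C$ independent of $\alpha$. Therefore
$$\sigma(A)\le\alpha^{-1}m^*(A)+CM\alpha^{p-1}$$
for every Borel set $A\subset\cOm$ and every $\alpha\in(0,1)$.

If $m^*(A)=0$, letting $\alpha\to0$ shows that $\sigma(A)=0$ for all $\sigma\in\A$. Then $m^\flat\mathbf 1_{\cOm\setminus A}$ is an upper bound of $\A$, and so $m^\flat(A)=0$. Thus $m^\flat\ll m^*$.

Finally assume \eqref{rapid}. Then, for fixed $\alpha\in(0,1)$,
$$I_T(\alpha v_k)\le CM\sup_{t>T}\frac{g_0(t)}{g_0(t/\alpha)}\to0\quad\text{as }T\to\infty.$$
By \eqref{scaled}, $\alpha\sigma=\sigma_\alpha^*\le m^*$. Letting $\alpha\to1$ we see that $m^*$ is an upper bound of $\A$, that is, $m^\flat\le m^*$.
\end{proof}

\section{\bf Sequences without loss and good measures}

Let $\{f_n\}$ be a bounded sequence of nonnegative functions in $L^1(\Om)$. Then $|\{f_n>t\}|\le C/t$, and $g(\cdot,t)\in L^1(\Om,\rho)$ for each $t$. Hence $\{\rho\,g\circ f_n\}$ is equi-integrable if and only if $\sup_nI_t(f_n)\to0$ as $t\to\infty$.

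\begin{proof}[Proof of Theorem \ref{stable}]
Suppose that $m^*=m$. By Lemma \ref{defect}, $\int\omega\,g\circ u_n\to\int\omega\,g\circ u$. These functions are nonnegative and converge in measure, so they converge in $L^1(\Om)$. Thus $\sup_nI_t(u_n)\to0$ as $t\to\infty$. The measures $\sigma_n$ of Lemma \ref{minorant} then satisfy $\sup_nI_t(\K[\sigma_n])\to0$ and
$$\limsup\|m_n-\sigma_n\|=\|m\|-\liminf\|\sigma_n\|\le\delta.$$

Conversely, let $\{\sigma_n\}$ be as in the statement. Along a subsequence it has a weak limit $\sigma$ and a reduced limit $\sigma^*$. By Lemma \ref{defect},
$$\|\sigma-\sigma^*\|\le\sup_nI_T(\K[\sigma_n])\qquad\forall T>0,$$
whence $\sigma^*=\sigma$. By Proposition \ref{compare}, $\sigma\le m^*\le m$. Thus $\|m-m^*\|\le\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{good}]
Sufficiency is Proposition \ref{classical}(ii). If $m$ is good, the constant sequence $m_n=m$ has reduced limit $m$. By Theorem \ref{stable} there are admissible measures $\sigma_j\le m$ with $\|m-\sigma_j\|\le2^{-j}$. The measures $\tau_k=\inf_{j\ge k}\sigma_j$ are admissible and increase with $k$, and $\|m-\tau_k\|\le2^{1-k}$.
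\end{proof}

\section{\bf General dependence on $x$}\label{s:x}

We now drop \eqref{H}. Observe that \eqref{growth} implies \eqref{L}. Indeed, it provides $a_0,t_0>1$ such that $g(x,at)\ge a\,g(x,t)$ for $a\ge a_0$ and $t\ge t_0$. Then \eqref{L} holds with $C=a_0$ and $h=g(\cdot,t_0)$.

We use the known inequality
\begin{equation}\label{HM}
z_V\ge e^{-\phi},\qquad\phi=\G[\omega V]/\omega,
\end{equation}
for bounded $V\ge0$; see \cite{GV}, where it is attributed to Hansen and Ma. It follows from the maximum principle, since $Z=\omega e^{-\phi}$ satisfies
$$-\Delta Z+VZ=(1+\phi)e^{-\phi}-Z|\nabla\phi|^2\le1.$$

\begin{proof}[Proof of Theorem \ref{xdep}]
Let $\tau$ be admissible, with $a=\|\tau\|>0$ and $\E(\tau)\le M$. Let $w$ be the solution with datum $\tau$, and put $v=\K[\tau]$. Define $V=(g\circ w-h)^+/w$ where $w>0$, and $V=0$ elsewhere. By \eqref{L} with $\alpha=w/v$, we have $Vv\le C\,g\circ v$.

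Put $V_j=\min(V,j)$. By \eqref{HM}, Jensen's inequality and \eqref{dual},
$$\int_{\cOm}z_{V_j}\,d\tau\ge a\exp\Big(-\frac1a\int_\Om\omega V_jv\,dx\Big)\ge a\,e^{-CM/a}.$$
On the other hand, \eqref{test} applied to $\tau-\omega\,g\circ w\,dx$ gives
$$\int_{\cOm}z_{V_j}\,d\tau=\int_\Om w\,dx+\int_\Om\zeta_{V_j}(g\circ w-V_jw)\,dx.$$
Here $\zeta_{V_j}\le\omega$, and $g\circ w-V_jw$ decreases to $\min(g\circ w,h)$. Hence
\begin{equation}\label{lower}
\int_\Om w\,dx+\int_\Om\omega\min(g\circ w,h)\,dx\ge a\,e^{-CM/a}.
\end{equation}

Now let $\sigma\in\A$, with $\sigma_k$ and $M$ as in the proof of Theorem \ref{main}. Let $A$ be a compact set with $\sigma(A)>0$, and choose $\varphi$ as in that proof. Along a subsequence, $\{\varphi\sigma_k\}$ has a reduced limit $\tau^*$. By Proposition \ref{compare}, $\tau^*\le m^*$ and $\tau^*$ is carried by $\supp\varphi$.

Apply \eqref{lower} to $\varphi\sigma_k$ and let $k\to\infty$. Dominated convergence and \eqref{mass} give
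$$m^*(\supp\varphi)\ge\|\tau^*\|\ge\sigma(A)\,e^{-CM/\sigma(A)}.$$
Letting $\supp\varphi\downarrow A$ we find $m^*(A)>0$. Thus $\sigma\ll m^*$ for every $\sigma\in\A$, and so $m^\flat\ll m^*$.
\end{proof}

Finally we show that neither half of Theorem \ref{main} extends to all of $\mathcal G_0$.

\begin{proposition}
Let $y\in\bd$.

{\rm(i)} There exist $g\in\mathcal G_0$ and a sequence satisfying \eqref{seq} and \eqref{bounded} for which $m^\flat=m=\delta_y$ and $m^*=0$.

{\rm(ii)} There exist $g\in\mathcal G_0$, linear in $t$, and a constant sequence for which $m^*\ne0$ and $m^\flat=0$.
\end{proposition}

\begin{proof}
Put $v=K(\cdot,y)$. Choose points $x_k\to y$ on the inner normal with $v(x_k)\ge2^k$, and numbers $d_k\le1$ such that the balls $B(x_k,2d_k)$ are disjoint and contained in $\Om$. Let $B_k=B(x_k,r_k)$, where $r_k\le d_k$ will be chosen later, and put $f_k=\mathbf 1_{B_k}/(\omega|B_k|)$. Let $U_k$ be the capacitary potential of $\bar B_k$ in $\Om$. Its $L^1$ norm tends to zero with $r_k$.

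(i) Put $t_k=2^kd_k^{1-N}$ and
$$g(x,t)=\sum_kf_k(x)\min(t/t_k,1)\qquad(t\ge0),$$
extended as an odd function of $t$. Then $g\in\mathcal G_0$. The measures $m_n=\omega f_n\,dx$ converge weakly to $\delta_y$. For $k\ne n$ we have $\K[m_n]\le Cd_k^{1-N}$ in $B_k$, so $\E(m_n)\le1+C\sum_k2^{-k}$.

The function $t_nU_n$ is superharmonic and $g\circ(t_nU_n)\ge f_n$. It is therefore a supersolution, and $u_n\le t_nU_n$. If the radii $r_n$ are small enough, then $u_n\to0$ in $L^1(\Om)$, and $m^*=0$.

(ii) Let $g(x,t)=V(x)t$, where $V=\sum_kf_k/v$. By Harnack's inequality $v\ge c2^k$ in $B_k$, so $g\in\mathcal G_0$. Since $\int\omega Vv\,dx=\infty$, no positive multiple of $\delta_y$ is admissible. It remains to show that some positive multiple is good.

Let $u_j$ be the solution with datum $\delta_y$ and with $V$ replaced by the bounded function $V_j=\sum_{k\le j}f_k/v$. By the maximum principle,
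$$v-u_j=\G[V_ju_j]\le\sum_k\big(\sup\nolimits_{B_k}v\big)\,U_k.$$
Choose the radii so that the integral of the right side is at most $1/2$. As $\int v\,dx=1$, the functions $u_j$ decrease to some $u\ge0$, $u\not\equiv0$.

The measures $\omega V_ju_j\,dx$ have mass at most $1$, and they converge in norm to $\omega Vu\,dx$ outside each neighbourhood of $y$. Hence a subsequence converges weakly to $\omega Vu\,dx+\lambda\delta_y$ for some $\lambda\ge0$, and
$$u+\G[Vu]=(1-\lambda)v.$$
Since $u\not\equiv0$, we have $\lambda<1$. The constant sequence $m_n=(1-\lambda)\delta_y$ has the stated properties.
\end{proof}

\noindent\textit{Remark.} For the relation between good and admissible boundary measures in the linear case, see also \cite{VY}.

\end{document}
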